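\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\inv}{^{-1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\bt}{\mathbf t}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spf}{\operatorname{Spf}}

\begin{document}

\title[A mirror construction for Kac--Moody flag varieties]
{A mirror symmetric construction of $qH_T^*(G/P)$ for Kac--Moody groups}
\author{Claude}
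\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symmetrizable Kac--Moody group and $P$ a parabolic subgroup of finite type. We build a superpotential from tau functions of the Langlands dual group. Its critical locus is a Peterson scheme, and is the spectrum of the equivariant quantum cohomology of $G/P$, after a mirror map which vanishes in finite and affine type. For finite-dimensional $G$ this is Rietsch's theorem. For affine $G$ we also prove an analytic version, valid for all nonzero complex quantum parameters.
\end{abstract}
\maketitle

\section{Introduction}

A mirror of a Fano manifold with a torus action is a family of varieties carrying a multi-valued function, whose fiberwise critical points form the spectrum of the equivariant quantum cohomology ring. For the flag varieties $G/P$ of a simple algebraic group such a family was found by Rietsch \cite{R}. Its fibers are copies of the open Richardson variety $\mathcal R^\vee_{w_P,w_0}$ of the dual group. Her main theorem \cite[Theorem 4.1]{R} identifies the critical locus with the open part of a stratum $\Y_P$ of the Peterson variety. By Peterson's presentation \cite{Pe}, proved in general by Chow \cite{C1}, this stratum is the spectrum of $qH^*_T(G/P)$. The theorem has since been lifted to $D$-modules, by Lam and Templier in the minuscule case \cite{LT} and by Chow in general \cite{C2}. Li, Rietsch and Yang have begun to extend the theory to Schubert varieties \cite{LRY}. All these results concern finite-dimensional varieties.

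Here we extend Rietsch's theorem to every symmetrizable Kac--Moody group $G$ and every parabolic subgroup $P$ of finite type. This includes the affine Grassmannians and affine flag varieties. The quantum cohomology of the latter was related to the periodic Toda lattice by Guest and Otofuji \cite{GO}, assuming its existence. Mare and Mihalcea \cite{MM} constructed non-equivariant Chevalley operators, which commute only modulo a monomial in $q$. Braverman \cite{Br} defined equivariant $J$-functions in affine type by localization, and computed them for $P=B$. We also define the invariants by localization.

The main obstacle on the mirror side is that there is no longest element $w_0$. Our substitute is a point $x_h$ of the thick flag variety of the dual group. It is the unique flag on which Peterson's element $F-h$ has eigenvalue $-h$. The mirror is an open part of the $U_+$-orbit of $x_h$, and the superpotential is
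\[
\F_P=\chi(u)-\sum_{i}\Big(q_i\frac{\vartheta_i(u)}{\tau_i(u)}+\alpha_i(h)\log\tau_i(u)\Big),
\]
where $\tau_i$ and $\vartheta_i$ are Pl\"ucker coordinates of $\dot w_P\inv u\inv x_h$.

Our main result, Theorem~\ref{t:main}, identifies the critical locus of $\F_P$ with the Peterson scheme $\Y_P$, and $\Y_P$ with the formal spectrum of $qH_T^*(G/P)$, nilpotents included. The quantum product is taken at a point $\bt(q)$, the mirror map, which is zero in finite and affine type. The parameter $h$ may lie on real root hyperplanes, but it must not annihilate a nonzero vector of nonpositive norm in the root lattice. Neither the mirror map nor a restriction on $h$ can be avoided; see Remark~\ref{r:indef} and Section~\ref{s:example}. In indefinite type our results are formal in $q$. In affine type Theorem~\ref{t:affine} continues the spectrum analytically to all $q$, gives equations for it, and identifies it with a set of critical points on a loop group. We do not treat oscillatory integrals.

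The comparison with quantum cohomology uses no Chevalley formula. We show that the $\tau_i$ and the Seidel elements impose the same regularity condition along the simple root hyperplanes, and that this condition controls the mirror map. The use of Seidel elements follows Iritani's treatment of toric varieties \cite{Ir}. The Weyl group symmetry plays a role similar to the one it has in \cite{C3}.

\section{Background and notation}

\subsection{}
Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable Cartan matrix with index set $I$. We write $\h$ for its Cartan subalgebra, $\alpha_i,\omega_i\in\h^*$ for the simple roots and fundamental weights, and $\alpha_i^\vee,\omega_i^\vee\in\h$ for the simple coroots and fundamental coweights. Let $Q$ be the root lattice, $W$ the Weyl group, and $\Delta_+$ the positive roots, counted with multiplicity. We identify $\h$ with $\h^*$ by an invariant form with $\kappa_i:=(\alpha_i,\alpha_i)/2\in\Q_{>0}$, so that $\alpha_i=\kappa_i\alpha_i^\vee$.

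Fix $I_P\subsetneq I$ generating a finite subgroup $W_P$, with longest element $w_P$ and positive roots $\Delta_P$. Put $I^P=I\setminus I_P$. The quantum parameters are the $q_j$ with $j\in I^P$, and $\q$ is the ideal they generate. We set $q_i=1$ for $i\in I_P$.

\subsection{}\label{s:groups}
The dual algebra $\g^\vee=\n_-\oplus\h\oplus\n_+$ has generators $e_i,f_i$ with
\[
[e_i,f_i]=\alpha_i,\qquad [h,e_i]=\kappa_i\inv\alpha_i(h)\,e_i,\qquad (e_i,f_i)=\kappa_i .
\]
The following notation all refers to $\g^\vee$. Let $\bb_\pm=\h\oplus\n_\pm$, let $\mathfrak l$ be the Levi subalgebra of $I_P$, and put $\bb_L=\mathfrak l\cap\bb_+$ and $U_L=\exp(\mathfrak l\cap\n_+)$. Let $V_i$ be the integrable module with highest weight $\omega_i^\vee$ and highest vector $v_i$. Its restricted dual $V_i^*$ has lowest vector $v_i^*$. A hat denotes completion in the negative direction, and $\hat\g'$ is the derived algebra of $\hat\g^\vee$.

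Let $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$ and $\dot s_i=x_i(1)y_i(-1)x_i(1)$. Let $G^\vee$ be the group generated by the $x_i(a)$ and $\hat U_-=\exp\hat\n_-$. It acts on $\hat\g^\vee$, $\hat V_i$ and $V_i^*$. The subgroup $U_+$ is generated by the positive real root subgroups and is \emph{not} completed. It has characters $\chi_i$ with $\chi_i(x_j(a))=\delta_{ij}a$, and we put $\chi=\sum\chi_i$. The Borel subgroups containing $U_+$ and $\hat U_-$ are $B_+$ and $B_-$. We use the following facts \cite{Kas,PK,Ku}.
\begin{enumerate}
\item The thick flag variety $\mathcal B=G^\vee/B_+$ is a scheme, embedded in $\prod\PP(\hat V_i)$. Over any field it is the disjoint union of the cells $\hat U_-\dot wB_+/B_+$. This cell lies in the chart $\dot w\hat U_-B_+/B_+\cong\hat U_-$, which is the locus where the coefficients of all $\dot wv_i$ are nonzero. For $x=gB_+$, the annihilator in $\hat\g'$ of the vectors $gv_i$ is $\n_x:=g\cdot\n_+$.
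\item The thin flag variety $G^\vee/B_-$ is the subset of $\prod\PP(V_i^*)$ cut out by the Pl\"ucker quadrics. It is the disjoint union of the sets $U_+\dot wB_-/B_-$.
\end{enumerate}

\subsection{}
Let $R$ be obtained from $\C[\h]$ by inverting all nonzero $\beta\in Q$ with $(\beta,\beta)\le0$, and let $\K=\C(\h)$. Call $h_0\in\h$ \emph{admissible} if no such $\beta$ vanishes on it. In finite type $R=\C[\h]$. In affine type $R=\C[\h][\delta\inv]$, where $\delta$ is the null root.

\begin{lem}\label{l:adm}
If $h_0$ is admissible, its eigenspaces in $\g^\vee$ and in the $V_i$ are finite-dimensional. Its centralizer $\z\subset\g^\vee$ is reductive, and the Weyl group of $\z$ is the full stabilizer $W_0$ of $h_0$ in $W$.
\end{lem}
\begin{proof}
The lattice $Q_0=\{\beta\in Q\mid\beta(h_0)=0\}$ is positive definite, while the norms of the weights of each module are bounded above \cite[Propositions 5.2 and 11.4]{Kac}. This gives the first claim, and shows that $\z$ has finitely many roots, all real. If $w\in W_0$, then $w-1$ has image in $Q_0\otimes\C$, so $w$ is trivial on $Q_0^\perp$. Thus $W_0$ is finite, and is conjugate into a finite parabolic subgroup. In a finite reflection group the stabilizer of a vector is generated by reflections.
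\end{proof}

By a \emph{local ring} $(A,\m)$ we mean a complete Noetherian local $\C$-algebra with residue field $\C$. A \emph{test ring} is a local ring together with elements $q_j\in\m$ and a point $h\in\h\otimes A$ whose reduction $h_0$ is admissible. For Artinian $A$ put
\[
U_+(A)=\exp(\n_+\otimes\m)\rtimes U_+,\qquad G^\vee(A)=\exp(\hat\g'\otimes\m)\rtimes G^\vee .
\]
For general $A$, points of groups and Lie algebras are defined as inverse limits over the rings $A/\m^N$.

\section{Equivariant quantum cohomology of $G/P$ and the Peterson scheme}

\subsection{}\label{s:H}
Let $X=G/P$ be Kashiwara's flag scheme of $\g$. It is embedded in $\PP(\hat V)$, where $V$ has lowest weight $-\varpi=-\sum_{j\in I^P}\omega_j$ and $\hat V$ is the product of its weight spaces. The torus $T=\operatorname{Hom}(Q,\C^*)$ has fixed points $w\in W/W_P$. The nonvanishing locus of the Pl\"ucker coordinate $p_w$ is an affine space with weights $\Delta_w=w(\Delta_+\setminus\Delta_P)$.

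A complete irreducible $T$-stable curve has, at one of its two ends $w$, a weight which is a negative root in $\Delta_w$. Such a root is real. So these curves are the copies of $\PP^1$ joining $w$ to $ws_\beta$, for real $\beta\in\Delta_+\setminus\Delta_P$, of degree $d=(\omega_j(\beta^\vee))_{j\in I^P}$. Put $|d|=\sum d_j$. Call $v$ and $w$ \emph{$N$-close} if they lie on a connected complete $T$-stable curve with $|d|\le N$. As $W_P$ is finite, only finitely many such curves pass through $w$.

The equivariant cohomology of $X$ with coefficients in $R$, completed, is the ring
\[
H=\Big\{(a_w)\in\prod_{w\in W/W_P}R\ \Big|\ a_w\equiv a_{s_\beta w}\bmod\beta\ \text{ for all real roots }\beta\Big\},
\]
see \cite[Section 11.3]{Ku}. It contains the Schubert divisors $D_j=(w\omega_j-\omega_j)_w$. It also contains $R^{W_P}$, through $f\mapsto(f(w\inv h))_w$.

Let $h_0$ be admissible and let $\OO$ be the completed local ring of $\h$ at $h_0$. For a $W_0$-orbit $o\subset W/W_P$, define $H_o\subset\prod_{w\in o}\OO$ by the same congruences, for the roots vanishing at $h_0$. This is the equivariant cohomology of a finite-dimensional flag variety. It is free of rank $|o|$, and for $1\in o$ its Borel presentation is
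\begin{equation}\label{e:Borel}
H_o=\OO^{W_0\cap W_P}\otimes_{\OO^{W_0}}\OO .
\end{equation}
The ring $\C[\h]^{W_P}$ generates each $H_o$ over $\OO$ and separates the orbits. Hence $H\hat\otimes\OO=\prod_oH_o$.

\subsection{}\label{s:Y}
To define Gromov--Witten invariants we use the standard finite-dimensional quotients of $X$. Let $S\subset W/W_P$ be a finite lower set for the Bruhat order. For large $n$, the pro-unipotent group of the roots of height at least $n$ fixes each $p_w$ with $w\in S$, and acts freely on its chart. The quotient $Y$ of the union of these charts is smooth. It is quasi-projective, because $(p_w)_{w\in S}$ is an affine morphism to a projective space.

The union of the charts is a tower of torsors under vector groups over $Y$. So a family of pointed genus zero maps to $Y$ lifts uniquely to $X$, once the image of the first marked point is lifted. Let $M_{w,k,d}$ be the stack of $k$-pointed genus zero stable maps to $X$ of degree $d$ which send the first point to $w$. It is thus an increasing union of the corresponding stacks for the varieties $Y$. Its $T$-fixed locus is proper. Since $X$ is homogeneous, $f^*T_Y$ is globally generated for each such map $f$. Hence $M_{w,k,d}$ is smooth over the stack of prestable curves.

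For $\bt\in\q H[[q]]$ and $a,b\in\prod_w\K[[q]]$ define, by localization \cite{GP},
\begin{equation}\label{e:product}
(a\star_\bt b)_w=\sum_{d,k}\frac{q^d}{k!}\int_{M_{w,k+3,d}}\ev_2^*a\ \ev_3^*b\ \prod_{l>3}\ev_l^*\bt .
\end{equation}
Modulo $\q^N$ this involves only points $N$-close to $w$, and agrees with the equivariant quantum product of any large $Y$. The product is therefore commutative and associative. It is compatible with the action of $W$.

\begin{lem}\label{l:proper}
Let $\beta\in Q$ with $(\beta,\beta)>0$, let $T'$ be the identity component of $\ker\beta$, and let $C$ be a component of $X^{T'}$. The connected complete $T'$-stable curves with $|d|\le N$ which meet $C$ all lie in one projective subvariety of $X$.
\end{lem}
\begin{proof}
The charts show that $C$ is a point, or a $\PP^1$ with weight proportional to $\beta$. For a bounded set $\Omega$ of characters of $T'$, let $V_\Omega\subset V$ be the sum of the corresponding weight spaces. It is finite-dimensional, because $(\beta,\beta)>0$ and the norms of weights are bounded above. So $X\cap\PP(V_\Omega)$ is projective, being cut out by the Pl\"ucker quadrics.

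A curve as in the statement lies in $\PP(V_\Omega)$, where $\Omega$ is the convex hull of the weights of its $T'$-fixed points. By Borel's fixed point theorem it degenerates under $T$ to a connected $T$-stable curve. This curve still meets $C$ and has $T'$-fixed points of the same weights. So those weights come from the finitely many points $N$-close to a $T$-fixed point of $C$, and $\Omega$ is bounded uniformly.
\end{proof}

Thus the $T'$-fixed stable maps with first point on $C$ form a proper stack. Localizing with respect to $T'$, we see that for $a,b\in H$ neither $(a\star_\bt b)_w$ nor $\int_Ca\star_\bt b$ has a pole along $\beta=0$. All denominators in \eqref{e:product} are products of elements of $Q$. Hence $H[[q]]$ is closed under $\star_\bt$. We call this ring $qH_T^*(G/P)_\bt$, and omit $\bt$ when it is zero.

At an admissible point, lifting idempotents splits this ring into factors $qH_o$. Each is free over $\OO[[q]]$, with $qH_o/\q=H_o$. The formal spectrum is the functor on test rings
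\[
\big(\Spf qH_T^*(G/P)_\bt\big)(A)=\bigsqcup_o\operatorname{Hom}_{\OO[[q]]}(qH_o,A).
\]

\subsection{}
Put
\[
F=\sum_{i\in I}\kappa_i\inv f_i,\qquad E=\sum_{i\in I}\kappa_i\inv q_ie_i,\qquad E_P=-\sum_{j\in I^P}\kappa_j\inv q_j\,\dot w_P\cdot e_j .
\]
The element $\dot w_P$ exchanges the $e_i$ and the $-f_i$ for $i\in I_P$, up to a permutation of $I_P$ \cite[Lemma 5.1]{R}. Therefore
\[
\J:=(F+\bb_+)\cap\dot w_P\cdot(-E+\hat\bb_-)=F+E_P+\bb_L .
\]
The \emph{Peterson scheme} is the functor on test rings
\[
\Y_P(A)=\{u\in U_+(A)\mid u\inv\cdot(F-h)\in\J(A)\}/U_L(A).
\]
The condition says that $\dot w_P\inv u\inv\cdot(F-h)$ is orthogonal to $[\n_-,\n_-]$ and pairs with $f_j$ to give $-q_j$. These are Peterson's equations for the point $u\dot w_PB_-$, as in \cite[Section 3]{R}.

The group $U_L$ fixes $E_P$ and the $f_j$ with $j\in I^P$. So Kostant's theorem \cite[Theorem 1.2]{Ko} for $\mathfrak l$ gives a trivial $U_L$-torsor
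\[
\pi:\J\to\h/W_P,\qquad \pi(F+E_P-h')=[h'] .
\]
We write $\pi(u)$ for $\pi(u\inv\cdot(F-h))$.

\section{A mirror construction for $qH_T^*(G/P)$}

\subsection{}
Call $x=gB_+\in\mathcal B(A)$ an \emph{$h$-flag} of $\xi\in\hat\g^\vee(A)$ if $g\inv\cdot\xi\in-h+\n_+(A)$. Equivalently, $\xi+h\in\hat\g'(A)$ and each $gv_i$ is an eigenvector of $\xi$ with eigenvalue $-(\omega_i^\vee,h)$. By Lemma~\ref{l:flag} below, over any test ring $F-h$ has exactly one $h$-flag $x_h=g_hB_+$. Put $\psi_i=g_hv_i$, and for $u\in U_+(A)$ define
\[
\tau_i(u)=\langle\dot w_P\inv u\inv\psi_i,v_i^*\rangle,\qquad
\vartheta_i(u)=\langle e_i\dot w_P\inv u\inv\psi_i,v_i^*\rangle .
\]

Suppose that the $q_j$ are not zero divisors, and let $K=A[q_j\inv\mid j\in I^P]$. The mirror and its superpotential are
\begin{gather*}
Z_P(A)=U_L(A)\backslash\{u\inv x_h\mid u\in U_+(A),\ \tau_i(u)\in K^\times\text{ for all }i\},\\
\F_P=\chi-\mathcal G,\qquad \mathcal G=\sum_{i\in I}\Big(q_i\frac{\vartheta_i}{\tau_i}+\alpha_i(h)\log\tau_i\Big).
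\end{gather*}
The quotients of minors are modelled on the decoration of Berenstein and Kazhdan \cite{BK}. A different choice of $g_h$ adds a constant to $\F_P$. Replacing $u$ by $ux_i(a)$ with $i\in I_P$ adds $a$ to both $\chi$ and $\mathcal G$.

The derivatives of $\F_P$ along the left invariant vector fields $y\in\n_+$ are well defined elements of $K$, and depend only on $u\inv x_h$. Let $Z_P^{crit}(A)\subset Z_P(A)$ be the set where they all vanish.

\begin{thm}\label{t:main}
Let $\g$ be symmetrizable and $P$ of finite type.
\begin{enumerate}
\item For every test ring $A$ in which the $q_j$ are not zero divisors, the map $u\mapsto u\inv x_h$ is a bijection
\[
\Y_P(A)\overset\sim\longrightarrow Z_P^{crit}(A).
\]
It identifies $\chi_j$ with $q_j\partial_{q_j}\F_P$, for $j\in I^P$.
\item There is a unique $\bt\in\q R^{W_P}[[q]]$ for which there is an isomorphism of functors on test rings
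\[
\Y_P\cong\Spf qH_T^*(G/P)_\bt
\]
taking $\chi_j$ to $D_j+q_j\partial_{q_j}\bt$ for all $j\in I^P$.
\item If $\g$ is of finite or affine type, then $\bt=0$.
\end{enumerate}
\end{thm}

The rings $qH_o$ are themselves test rings as in (1). So they are the Jacobi rings of $\F_P$, in the sense that they represent $Z_P^{crit}$.

\subsection{}
Suppose that $\g$ is finite-dimensional. Then $\dot w_0B_+$ is an $h$-flag of $F-w_0h$. So we can take $g_h=r\dot w_0$, where $r\in U_+$ carries $F-w_0h$ to $F-h$. Let $b=u_1t\dot w_P\dot w_0\inv u_2\inv\in B_-$ be a point of Rietsch's family, with $q_j=\alpha_j^\vee(t)$, and put $u=ru_1$. From
\[
\dot w_P\inv u_1\inv b\,\dot w_0=t\,\dot w_0\inv u_2\inv\dot w_0
\]
we read off $\sum q_i\vartheta_i/\tau_i=\chi(u_2)$ and $\tau_i=\omega_i^\vee(t)/(w_0\omega_i^\vee)(b)$. Up to a function of $(q,h)$, our superpotential is therefore $\chi(u_1)-\chi(u_2)+\ln\phi(t,b;w_0h)$, which is hers by \cite[Lemma 5.2]{R}. All equations are now homogeneous for a grading with positive weights, so completing at $q=h=0$ loses nothing. Thus Theorem~\ref{t:main} specializes to the isomorphisms of \cite[Theorem 4.1 and Corollary 4.2]{R}.

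\section{Proof of Theorem~\ref{t:main}: the critical locus}

We begin with some lemmas. A calculation in $\mathfrak{sl}_2$ gives
\begin{equation}\label{e:si}
x_i(\alpha_i(h))\cdot(F-h)=F-s_ih .
\end{equation}
Iterating, we get elements $r_w(h)\in U_+$, polynomial in $h$, which carry $F-w\inv h$ to $F-h$.

\begin{lem}\label{l:flag}
Let $h_0$ be admissible and $\xi_0=F-h_0$.
\begin{enumerate}
\item Let $A$ be a local ring and let $\xi\in\hat\g^\vee(A)$ reduce to $\xi_0$. There is a point $c(\xi)\in(\h/W_0)(A)$ with the following property, which persists under base change. For $h\equiv h_0$, the element $\xi$ has an $h$-flag if and only if $c(\xi)=[h]$, and this flag is unique. Moreover $c(F-h)=[h]$.
\item The centralizer $\mathfrak c$ of $\xi_0$ in $\hat\g^\vee$ lies in $\hat\bb_-$ and is orthogonal to $\n_{x_{h_0}}$. The stabilizer of $\xi_0$ in $U_+$ is trivial.
\end{enumerate}
\end{lem}
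\begin{proof}
If $\xi_0$ fixes a point $u\dot wB_-$ of the thin flag variety, then $F+\bb_+$ meets $\dot w\cdot\bb_-$, which forces $w=1$. So the fixed points lying in given finite-dimensional subspaces of the $V_i^*$ form a projective variety contained in an affine chart. They are therefore finite in number.

By induction on height there is $v\in\hat U_-$ with $v\inv\cdot\xi_0=-h_0+n$ and $n\in\z\cap\n_-$. The element $v$ carries the Springer fiber of $n$ in the flag variety of $\z$ to a set of fixed points as above. This fiber is thus finite, and $n$ is regular in $\z$.

The operator $\operatorname{ad}(-h_0+n)$ is invertible on $\z^\perp$. By successive approximation, $\xi$ is conjugate under $G^\vee(A)$ to some $\zeta\in\z\otimes A$ reducing to $-h_0+n$. Let $c(\xi)$ be the image of $-\zeta$ in the adjoint quotient $\h/W_0$ of $\z$. For $\xi=F-h$ we can conjugate inside $\hat U_-(A)$, so $c(F-h)=[h]$.

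Let $x=gB_+$ be an $h$-flag of $\zeta$, with reduction in the cell of $w$. Comparing components in $\h$ gives $wh_0=h_0$. Each eigenvector $gv_i$ lies in a single eigenspace of $h_0$, because $\zeta+(\omega_i^\vee,h)$ is invertible on the others. So $x$ is fixed by $\exp(\C h_0)$. In the chart of $w\in W_0$, this means that $x$ lies in the flag variety of $\z$. For a regular element of a reductive Lie algebra, the scheme of Borel subalgebras containing it is the corresponding fiber of $\h\to\h/W_0$. This proves (1).

We have $\mathfrak c=v\cdot\z^n$, and the centralizer $\z^n$ lies in the unique Borel subalgebra of $\z$ containing $n$. This gives the claims on $\mathfrak c$. If $u\in U_+$ fixes $\xi_0$, all the vectors $u^kv_i^*$ lie in finite-dimensional eigenspaces of $\xi_0$. By the first paragraph $u^k\in B_-$ for some $k>0$, so $u=1$.
\end{proof}

The next lemma replaces Kostant's slice theorem.

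\begin{lem}\label{l:Kostant}
Let $A$ be a test ring. An element $\xi\in\J(A)$ has an $h$-flag if and only if $\xi=u\inv\cdot(F-h)$ for some $u\in U_+(A)$. In that case $u$ is unique and the flag is $u\inv x_h$.
\end{lem}
\begin{proof}
Only the existence of $u$ does not follow at once from Lemma~\ref{l:flag}. The reduction of $\xi$ is $U_L$-conjugate to some $F-h'$. An $h_0$-flag of $F-h'$ in the cell of $w$ gives $h'=wh_0$. So $u$ exists modulo $\m$, by \eqref{e:si}.

For the inductive step let $\mathfrak i$ be an ideal with $\mathfrak i\m=0$. Suppose that $F-h+s$ has an $h$-flag, where $s\in\bb_+\otimes\mathfrak i$. By uniqueness modulo $\mathfrak i$, this flag is $\exp(y)x_h$ with $y\in\hat\g'\otimes\mathfrak i$. Then $s+[\xi_0,y]\in\n_{x_{h_0}}\otimes\mathfrak i$, so $s$ is orthogonal to $\mathfrak c$. The annihilator of $[\xi_0,\n_+]$ in $\bb_+^*=\hat\bb_-$ is exactly $\mathfrak c$, because $[\xi_0,\hat\bb_-]\subset\hat\n_-$. Hence $s\in[\xi_0,\n_+]\otimes\mathfrak i$, and $s$ can be removed by an element of $\exp(\n_+\otimes\mathfrak i)$.
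\end{proof}

\begin{lem}\label{l:opposite}
Let $h_0$ be admissible, $u\in U_+$ and $x=u\inv x_{h_0}$. Then $\bb_L\cap\n_x=0$.
\end{lem}
\begin{proof}
Suppose $0\ne p\in\bb_L\cap\n_x$, and let $p'$ be its component of lowest height. The element $\xi=u\inv\cdot\xi_0$ has lowest component $F$ and lies in the Borel subalgebra of $x$. So two Lie monomials in $\xi$ and $p$ are orthogonal if one of them involves $p$. Passing to lowest components, $F$ and $p'$ generate an isotropic subalgebra of $\mathfrak l+\n_-$.

The image of this subalgebra in $\mathfrak l$ is isotropic too. It is solvable, since the form on $[\mathfrak l,\mathfrak l]$ is a positive combination of Killing forms. It contains a regular nilpotent element of $\mathfrak l\cap\n_-$, so it lies in $\bb_-$. Thus $p'\in\h$.

The semisimple part of $p$ is then $U_L$-conjugate to $p'$, so $p'\in\n_{x'}$ for some flag $x'$. If $x'$ lies in the chart of $w$, we get $(w\omega_i^\vee,p')=0$ for all $i$. As $p'\in\hat\g'$, this gives $p'=0$, a contradiction.
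\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]\

\smallskip\noindent{\bf The differential of $\F_P$.}
Let $x=u\inv x_h$ represent a point of $Z_P(A)$. Then $\dot w_P\inv u\inv\psi_i=\tau_i\,vv_i$ for a unique $v\in\hat U_-(K)$. Put
\[
\xi(x)=-\dot w_Pv\cdot(E+h).
\]
This is the only element of $\dot w_P\cdot(-E+\hat\bb_-(K))$ which has $x$ as an $h$-flag.

Move the vectors $u\inv\psi_i$ infinitesimally by $-y$, where $y\in\hat\g'$, and put $y'=-v\inv\dot w_P\inv\cdot y$. Then $\log\tau_i$ changes by $(\omega_i^\vee,y')$, and $\vartheta_i/\tau_i$ changes by the coefficient of $f_i$ in $y'$. So $\mathcal G$ changes by $(E+h,y')=(\xi(x),y)$. In particular
\begin{equation}\label{e:dF}
d\F_P(y)=(F-\xi(x),y)\qquad\text{for }y\in\n_+ .
\end{equation}
Thus $x$ is critical exactly when $\xi(x)\in\J(K)$.

\smallskip\noindent{\bf Points of $\Y_P$ are critical.}
Let $u\in\Y_P(A)$, and put $\xi=u\inv\cdot(F-h)$ and $x=u\inv x_h$. The element $\eta=\dot w_P\inv\cdot\xi\in-E+\bb_-$ fixes $\dot w_P\inv x$. Over a residue field of $K$, let this flag lie in the cell of $w$. Then $-E+\hat\bb_-$ meets $\dot w\cdot\bb_+$. All the $q_i$ are nonzero there, so $w=1$. Hence the $\tau_i$ are units of $K$, and $\xi(x)=\xi$. So $x$ is critical. It determines $\xi$, and hence $u$ by Lemma~\ref{l:Kostant}.

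The coefficient of $v_i$ in the eigenvalue equation for $\dot w_P\inv u\inv\psi_i$ gives
\begin{equation}\label{e:top}
q_i\vartheta_i=\kappa_i(\omega_i^\vee,\eta+h)\,\tau_i .
\end{equation}
The $\h$-component of $\xi$ is $-h-\sum\chi_i(u)\alpha_i^\vee$, and $w_P$ fixes $\omega_j^\vee$ for $j\in I^P$. So $q_j\partial_{q_j}\F_P=-q_j\vartheta_j/\tau_j=\chi_j(u)$.

\smallskip\noindent{\bf Critical points come from $\Y_P$.}
Let $x=u\inv x_h$ be critical. Write $\xi(x)=F+E_P-h+p$ with $p\in(\bb_L\cap\hat\g')\otimes K$. By the eigenvalue equations, the vectors $p\,u\inv\psi_i$ have coordinates in $A$. The $A$-linear map $p\mapsto(p\,u\inv\psi_i)_i$ is injective modulo $\m$ by Lemma~\ref{l:opposite}, so one of its maximal minors is a unit. Hence $\xi(x)\in\J(A)$, and $x$ is an $h$-flag of it over $A$. By Lemma~\ref{l:Kostant}, $x$ is the image of a point of $\Y_P(A)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: quantum cohomology}

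\subsection{}
We first determine the local rings of $\Y_P$.

\begin{lem}\label{l:local}
Over an admissible $h_0$ we have $\Y_P=\bigsqcup_o\Spf B_o$, with $B_o$ free over $\OO[[q]]$. There is an isomorphism $B_o/\q\cong H_o$ taking $f\circ\pi$ to $f$, for $f\in\C[\h]^{W_P}$. For the universal point $u$ and any $v\in V_i^*$, the vector $uv$ has finitely many nonzero components modulo each $\q^N$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:Kostant}, $\Y_P$ classifies the points of $\J/U_L=\h/W_P$ which admit an $h$-flag. The closed points are the classes $[w\inv h_0]$, one for each orbit $o$. Using $r_w$ we may assume that $1\in o$.

The completed local ring of $\h/W_P$ at $[h_0]$ is $\OO^{W_0\cap W_P}$. Applied to a section of $\pi$, Lemma~\ref{l:flag} gives a map
\[
c^*:\OO^{W_0}[[q]]\to\OO^{W_0\cap W_P}[[q]],
\]
and shows that $B_o$ is its base change to $\OO[[q]]$. Since $c(F-h)=[h]$, the map $c^*$ is the inclusion modulo $\q$. It is therefore finite and free, and $B_o/\q$ is the ring \eqref{e:Borel}.

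Modulo $\q^N$, the element $\xi=u\inv\cdot(F-h)$ acts locally finitely on $V_i^*$, because it lies in $\mathfrak l+\n_-$ modulo $\q$. So $f(\xi)v=0$ for some monic polynomial $f$, and $f(F-h)uv=0$. The operator $f(F-h)$ is triangular. By Lemma~\ref{l:adm} its diagonal entries are units above some height. Modulo each power of the maximal ideal $uv$ is a finite sum, and its top component cannot lie above that height.
\end{proof}

\subsection{}\label{s:branches}
Now let $h$ be the generic point of $\h$, and work $\q$-adically over $\K[[q]]$. The map sending $y\in\n_+$ to the $\n_+$-part of $[F-h,y]$ is triangular and invertible. So there is a unique $u_1=\exp(y)\equiv1\bmod\q$ such that the $\n_+$-part of $u_1\inv\cdot(F-h)$ is $E_P$. Put
\[
u_w(h)=r_w(h)\,u_1(w\inv h).
\]
These elements satisfy Peterson's equations. We claim that they are the branches of $\Y_P$.

Let $\mathbb L$ be the fraction field of $\OO$. By Lemma~\ref{l:local} and Hensel's lemma, the inclusion $H_o\subset\prod_{w\in o}\mathbb L$ lifts to an inclusion
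\begin{equation}\label{e:Bo}
B_o\subset\prod_{w\in o}\mathbb L[[q]].
\end{equation}
Let $u$ be the image of the universal point in the factor of $w$. It lies a priori in the pro-unipotent completion of $U_+$. By Lemma~\ref{l:Kostant} it agrees with $u_w$ modulo $\q$, up to $U_L$. Suppose that it does so modulo $\q^N$. After adjusting by $U_L$ we have $u_w\inv u\equiv\exp(y)\bmod\q^{N+1}$, where $y$ has no component in $\mathfrak l$ and $[F-w\inv h,y]\in\bb_L$. By Lemma~\ref{l:local} each $yv_i^*$ is a finite sum, and hence so is $y$. Its top component must then vanish, so $y=0$. Thus \eqref{e:Bo} is evaluation at the points $u_wU_L$. In particular these depend only on $wW_P$.

Let $v_h\in\hat U_-(\K)$ be the unique element with $v_h\cdot(-h)=F-h$, and take $\psi_i=v_hv_i$. Write $\partial_i$ for the derivative along $\omega_i^\vee$. For a coweight $\nu$ put
\[
m_w(\nu)=q^{\nu-w\inv\nu}\prod_{\beta\in\Delta_w}\beta(h)^{\beta(\nu)}\Big/\prod_{\beta\in\Delta_+}\beta(h)^{\beta(\nu)} .
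\]
Here $q^{\alpha_i^\vee}=q_i$, and all but finitely many factors cancel.

\begin{lem}\label{l:B}
There are series $\varphi_w\in\q\K[[q]]$ with $\varphi_w(h)=\varphi_1(w\inv h)$ such that
\[
\chi_j(u_w)=(D_j)_w+q_j\partial_{q_j}\varphi_w,\qquad
\tau_i(u_w)=m_w(\omega_i^\vee)\exp(-\partial_i\varphi_w)
\]
for $j\in I^P$ and $i\in I$.
\end{lem}
\begin{proof}
We have $v_h=v'y_i(-1/\alpha_i(h))$, where $v'$ lies in the unipotent radical of the $i$-th minimal parabolic subgroup and has no pole along $\alpha_i=0$. A calculation in $SL_2$, together with \eqref{e:si} and the uniqueness of $v_{s_ih}$, gives
\begin{equation}\label{e:vh}
x_i(\alpha_i(h))\,v_h=v_{s_ih}\,\dot s_i\,\alpha_i(h)^{-\alpha_i}.
\end{equation}
The exponent is a cocharacter of $G^\vee$. Iterating along $w_P$ gives
\[
rv_h=v_{w_Ph}\,\dot w_P\prod_{\beta\in\Delta_P}\beta(h)^{-\beta}
\]
with $r\in U_L$. Hence $\tau_i(u_1)\equiv m_1(\omega_i^\vee)\bmod\q$.

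Let $k=\dot w_P\inv u_w\inv v_h$, so that $\tau_l$ and $\vartheta_l$ are coefficients of $kv_l$. Denote by $\tau'_l,\vartheta'_l$ the corresponding quantities for $s_iw$, evaluated at $s_ih$. By \eqref{e:vh} we have $\tau_l'=\tau_l$ for $l\neq i$, while $\tau_i'$ and $\vartheta_i'$ are coefficients of $kf_iv_i/\alpha_i(h)$. The vector $v_i\wedge f_iv_i$ is a highest vector of weight $2\omega_i^\vee-\alpha_i^\vee$. As in \cite[Theorem 1.17]{FZ}, it follows that
\[
\alpha_i(h)(\tau_i\vartheta_i'-\vartheta_i\tau_i')=\prod_{l\ne i}\tau_l^{-\alpha_l(\alpha_i^\vee)}.
\]
Equation \eqref{e:top} holds for both sets of quantities with the same $\eta$. It gives $q_i(\vartheta_i\tau_i'-\tau_i\vartheta_i')=\alpha_i(h)\tau_i\tau_i'$. With $\tau^\nu=\prod\tau_l^{\alpha_l(\nu)}$, the two identities say that
\[
(\tau')^\nu=\big(-q_i/\alpha_i(h)^2\big)^{\alpha_i(\nu)}\,\tau^{s_i\nu}.
\]
The $m_w(\nu)$ obey the same recursion, because $s_i$ permutes $\Delta_+\setminus\{\alpha_i\}$. So $\tau_i(u_w)\in m_w(\omega_i^\vee)(1+\q\K[[q]])$ for all $w$.

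By this and \eqref{e:top}, the critical value $\F_P(u_w)$ is an affine linear function of the $\log q_j$ plus a series $\varphi_w\in\q\K[[q]]$. Apply a derivation $\partial$, equal to $q_j\partial_{q_j}$ or $\partial_i$. With $u=u_w$, the vectors $u\inv\psi_l$ move by $-y$, where
\[
y=u\inv\cdot(\partial u\,u\inv-\partial v_h\,v_h\inv).
\]
By the computation preceding \eqref{e:dF}, this changes $\mathcal G$ by $(F-h,u\cdot y)=\partial\chi(u)$. So only the explicit dependence on $q$ and $h$ contributes, and
\[
q_j\partial_{q_j}\big(\F_P(u_w)\big)=\chi_j(u_w),\qquad \partial_i\big(\F_P(u_w)\big)=-\log\tau_i(u_w).
\]
Finally $\chi_j(u_w)=\chi_j(r_w)+\chi_j(u_1(w\inv h))$, and $\chi_j(r_w)=w\omega_j-\omega_j$. Comparing terms of positive order in $q$ gives all the claims.
\end{proof}

\subsection{}
The product $\star_\bt$ on $\prod_w\K[[q]]$ is the pointwise product modulo $\q$. Its idempotents $\varepsilon_w$ therefore lift the indicator functions of the points $w$. We write $a\star_\bt\varepsilon_w=\lambda_w(a)\varepsilon_w$. The characters $\lambda_w$ give an inclusion
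\begin{equation}\label{e:qHo}
qH_o\subset\prod_{w\in o}\mathbb L[[q]].
\end{equation}

By a \emph{general point} of an irreducible hypersurface in $\h$ we mean one which lies on no other hyperplane $\beta=0$ with $\beta\in Q$. Such a point is admissible, unless the hypersurface is one of those inverted in $R$.

\begin{lem}\label{l:A}
Let $\bt\in\q R^{W_P}[[q]]$. There are series $\varphi^\bt_w\in\q\K[[q]]$ with $\varphi^\bt_w(h)=\varphi^\bt_1(w\inv h)$ such that
\begin{equation}\label{e:canon}
\lambda_w(D_j+q_j\partial_{q_j}\bt)=(D_j)_w+q_j\partial_{q_j}\varphi_w^\bt .
\end{equation}
Define a class $\mathcal S_i$ by $\lambda_w(\mathcal S_i)=\alpha_i\,m_w(\omega_i^\vee)\exp(-\partial_i\varphi^\bt_w)$. At a general point of the hyperplane $\alpha_i=0$, it lies in $\prod_oqH_o$.
\end{lem}
\begin{proof}
Each claim concerns finitely many $w$ and a finite order in $q$ at a time. So we may work on a large variety $Y$ from Section~\ref{s:Y}.

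\smallskip\noindent{\bf Asymptotics.}
We follow Givental \cite{Gi}. The components of the fundamental solution are
\[
S_w(a;h,z)=a_w+\sum_{(d,k)\ne(0,0)}\frac{q^d}{k!}\int_{M_{w,k+2,d}}\frac{\ev_2^*a\,\prod_{l>2}\ev_l^*\bt}{z-\psi},
\]
where $\psi$ is the cotangent class at the first point. Their coefficients are rational in $z$, and we expand them at $z=0$. Put $\tilde D_j=D_j+q_j\partial_{q_j}\bt$. The quantum differential equation and the divisor equation give
\begin{equation}\label{e:qde}
\big(zq_j\partial_{q_j}+(D_j)_w\big)S_w(a)=S_w(\tilde D_j\star_\bt a+zq_j\partial_{q_j}a).
\end{equation}

Let $D$, $\tilde D$ and $\mathcal E$ be the sums over $j$ of $D_j$, $\tilde D_j$ and $q_j\partial_{q_j}$. For $v\ne w$ the ratios $\rho_v=S_w(\varepsilon_v)/S_w(\varepsilon_w)$ vanish modulo $\q$. They satisfy
\[
\big(z\mathcal E+\lambda_w(\tilde D)-\lambda_v(\tilde D)\big)\rho_v=z\,\Gamma_v,
\]
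where $\Gamma_v$ is a polynomial in these ratios with coefficients in $\q\K[[q]]$. The components $D_v=v\varpi-\varpi$ are distinct. By induction on the order in $q$, we get $\rho_v=O(z)$. Now \eqref{e:qde} for $a=\varepsilon_w$ shows that
\begin{equation}\label{e:asym}
S_w(a)=e^{\varphi^\bt_w/z}\big(b_w\lambda_w(a)+O(z)\big),
\end{equation}
for some $b_w\in\K[[q]]$ and some $\varphi_w^\bt$ satisfying \eqref{e:canon}. Equivariance follows from that of $\star_\bt$.

Let $\mathsf e_w$ be the Euler class of $T_wY$. Unitarity of the fundamental solution says that
\[
\sum_wS_w(a;h,z)S_w(1;h,-z)/\mathsf e_w=\int_Ya .
\]
Hence $b_w^2/\mathsf e_w=\int_Y\varepsilon_w$.

\smallskip\noindent{\bf Seidel elements.}
Let $\nu=\omega_i^\vee$, and let $Y_\nu\to\PP^1$ be the associated $Y$-bundle with its action of $T\times\C^*$, as in \cite[Section 3]{Ir}. The section through the fixed point $w$ has degree $\nu-w\inv\nu$. All sections have nonnegative degree, since $\nu$ is dominant and the extremal Pl\"ucker coordinates have no common zero.

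Let $\Sigma(a)$ be the generating series of equivariant invariants of $Y_\nu$ in section classes. The insertions are $a$ in the fiber over $0$, the unit in the fiber over $\infty$, and any number of copies of the natural extension of $\bt$. This extension is defined over the localization of $\C[\h][z]$ at $(\alpha_i,z)$. A fixed stable map consists of the section through some $w$ and fixed stable maps to the two fibers. Virtual localization gives
\begin{equation}\label{e:Sigma}
\Sigma(a)=\sum_w\frac{C_w(z)}{\mathsf e_w}\,S_w(a;h,z)\,S_w(1;h+z\nu,-z),
\end{equation}
where $C_w$ is regular at $z=0$ and
\[
C_w(0)=q^{\nu-w\inv\nu}\prod_{\beta\in T_wY}\beta^{\beta(\nu)}.
\]
This is the computation in the proof of \cite[Theorem 3.14]{Ir}. It involves only the fixed loci, which are proper, and so it applies to $Y$.

We have $C_w(0)=\gamma\,\alpha_i\,m_w(\nu)$, where $\gamma$ is the product of the $\beta^{\beta(\nu)}$ over the positive roots $\beta\ne\alpha_i$ of height less than $n$. It is a unit along $\alpha_i=0$. Substituting \eqref{e:asym} in \eqref{e:Sigma} gives
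\[
\Sigma(a)|_{z=0}=\gamma\int_Ya\cup\mathcal S_i .
\]

Let $T'$ be the identity component of $\ker\alpha_i$. Take for $a$ the class of a $T$-fixed point, or of a $\PP^1$ in $X^{T'}$. A $T'$-fixed stable map contributing to $\Sigma(a)$ consists of a section lying in one component of $Y_\nu^{T'}$, together with vertical $T'$-stable trees. Apply Lemma~\ref{l:proper} first to the tree over $0$, and then to the other trees. For bounded degree and large $Y$, it shows that these maps form a proper stack. Localizing with respect to $T'$, we find that $\Sigma(a)$ is regular at the prime $(\alpha_i,z)$. So the components of $\mathcal S_i$ are regular along $\alpha_i=0$ and satisfy the congruences defining the $H_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]\

\smallskip\noindent{\bf The factors of rank two.}
Take a general point of $\alpha_i=0$, and an orbit $o=\{w,s_iw\}$ with $\alpha_i\in\Delta_w$. Put $\nu=\omega_i^\vee$. Then $m_w(\nu)$ is $q^{\nu-w\inv\nu}$ times a unit of $\OO$. Also $m_{s_iw}(\nu)/m_w(\nu)$ is $q^d/\alpha_i^2$ times a unit, where $d=w\inv\alpha_i^\vee$ is a nonzero effective degree. For a family $\varphi=(\varphi_v)$ define the pair
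\[
\mathsf x(\varphi)=\Big(\alpha_i\,e^{-\partial_i\varphi_w},\ \ \alpha_i\frac{m_{s_iw}(\nu)}{m_w(\nu)}\,e^{-\partial_i\varphi_{s_iw}}\Big).
\]

The vector $\alpha_i\psi_i=v'(\alpha_iv_i-f_iv_i)$ has coordinates in $\OO$, so $\alpha_i\tau_i\in B_o$. By the last part of Lemma~\ref{l:local}, its image under \eqref{e:Bo} is computed by Lemma~\ref{l:B}. Divisibility by a monomial in $q$ can be tested over $\mathbb L$, by freeness. Hence $\mathsf x(\varphi)\in B_o$. In the same way, Lemma~\ref{l:A} gives $\mathsf x(\varphi^\bt)\in qH_o$. Both reduce modulo $\q$ to the generator $(\alpha_i,0)$ of $H_o$. Thus
\begin{equation}\label{e:ranktwo}
B_o=\OO[[q]][\mathsf x(\varphi)],\qquad qH_o=\OO[[q]][\mathsf x(\varphi^\bt)].
\end{equation}

\smallskip\noindent{\bf The mirror map.}
We construct $\bt$ with $\varphi^\bt=\varphi$, order by order. Suppose that $\bt\in\q R^{W_P}[[q]]$ achieves this modulo $\q^N$. Let $\phi_w$ be the part of degree $N$ of $\varphi_w-\varphi_w^\bt$. Then $\phi_w(h)=\phi_1(w\inv h)$, and $\phi_1$ is $W_P$-invariant. We claim that its coefficients lie in $R$.

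Take a general point of a hypersurface which is not inverted in $R$. Suppose first that $\{1\}$ is a $W_0$-orbit. Then $B_{\{1\}}=qH_{\{1\}}=\OO[[q]]$. So $\chi_j(u_1)$ and $\lambda_1(\tilde D_j)$ are regular at this point, and hence so is $\phi_1$.

Otherwise the hypersurface is $\beta=0$, for a real root $\beta\in\Delta_+\setminus\Delta_P$. Choose $w$ and $i$ with $w\beta=\alpha_i$. The traces of $\mathsf x(\varphi)$ and $\mathsf x(\varphi^\bt)$, that is, the sums of their two entries, lie in $\OO[[q]]$. Since $d\neq0$, the part of degree $N$ of the difference of the traces is $-\alpha_i\partial_i\phi_w$. The operator $\alpha_i\partial_i$ preserves the order of a pole along $\alpha_i=0$. So $\phi_w$ has no such pole, and $\phi_1$ has none along $\beta=0$. This proves the claim.

Replacing $\bt$ by $\bt+\phi_1$ changes the product only in degrees greater than $N$, because constant maps with more than three marked points contribute nothing to \eqref{e:product}. By \eqref{e:canon} it changes $\varphi_w^\bt$ by $\phi_w$ modulo $\q^{N+1}$. This completes the induction, and shows that $\varphi^\bt=\varphi$ has only one solution.

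\smallskip\noindent{\bf The isomorphism.}
For this $\bt$, the subrings \eqref{e:Bo} and \eqref{e:qHo} agree at a general point of any hypersurface not inverted in $R$. This is clear for orbits with one element. For the others it follows from \eqref{e:ranktwo} and $W$-equivariance.

For $f\in\C[\h]^{W_P}$ define $\tilde f\in\prod_w\K[[q]]$ by $\lambda_w(\tilde f)=f(\pi(u_w))$. By the preceding paragraph its coefficients lie in $R$ and satisfy the congruences defining $H$. So $\tilde f\in H[[q]]$, and $\tilde f\equiv f\bmod\q$.

Now let $h_0$ be any admissible point. By Nakayama's lemma the $f\circ\pi$ generate $B_o$, and the $\tilde f$ generate $qH_o$. These generators have the same images in $\prod_{w\in o}\mathbb L[[q]]$. Hence $B_o=qH_o$, and $\chi_j=\tilde D_j$ under this equality.

Conversely, an isomorphism with $\chi_j=\tilde D_j$ must match $u_w$ with $\lambda_w$, since the components $D_w$ are distinct. It therefore forces $\varphi^\bt=\varphi$.
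\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
Put $\delta=0$ in finite type. Let $h$ tend to infinity along a general line on which $\delta$ is constant. Call a rational function \emph{bounded} if it stays bounded, and \emph{small} if it tends to zero. We apply these words to series coefficientwise. For $0\neq\beta\in Q\otimes\Q$ the function $1/\beta$ is bounded, and it is small unless $\beta\in\Q\delta$.

A small element of $R$ is zero. If $\bt\ne0$, its lowest term is the lowest term of $\varphi_1-\varphi_1^0$. So it is enough to show that $\varphi_1$ and $\varphi_1^0$ are small.

Write $u_1=\exp(y)$ and $y'=[F-h,y]$. The $\n_+$-part of $y'+\frac12[y',y]+\cdots$ is $E_P$. By induction on the order in $q$, both $y'$ and $y$ are bounded. The coefficient of $e_j$ in $[h,y]=[F,y]-y'$ shows that $\alpha_j(h)\chi_j(u_1)$ is bounded. So $\varphi_1$ is small.

Now consider the matrix of $D\star_0$ in the basis of indicator functions. For $d\ne0$, the coefficient of $q^d$ in its $(w,v)$ entry is a sum over the fixed components of $M_{w,2,d}$ with second point at $v$. The stack is smooth, so each term is a constant divided by a product in which all the normal weights occur. The entries are therefore bounded.

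Suppose that all normal weights of a component lie in $\Q\delta$. Then so do the weights which smooth the nodes. This excludes contracted components, so the domain is a chain with the marked points at its ends. The tangent weights at the initial points of its links are all congruent modulo $\Q\delta$ to one nonzero multiple $\omega$ of a real root. Hence $D_w-D_v\equiv|d|\,\omega\not\equiv0$, and $v\ne w$. The quantum corrections on the diagonal are therefore small.

Finally, $D_w-D_v\notin\Q\delta$ for $v\neq w$, because $w\varpi$ and $v\varpi$ have the same norm and, in affine type, positive level. In the perturbation series for $\lambda_1(D)$, every term is either a diagonal correction or contains a factor $1/(D_1-D_v)$. So $\lambda_1(D)$ is small, and so is $\varphi_1^0$.
\end{proof}

\begin{rem}\label{r:indef}
The mirror map cannot be dropped in general. Let $P=B$, let $\g$ be indefinite, and suppose that $\bt=0$. On $\Y_B$ we have $(\xi,\xi)=(h,h)$. By \eqref{e:qde}, the series $S_1(1)=\sum J_dq^d$ then satisfies the Toda recursion, familiar in affine type from \cite{Br},
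\[
\big(z(h,d)+\tfrac12z^2(d,d)\big)J_d=\sum_i\kappa_i\inv J_{d-\alpha_i^\vee}.
\]
Take $d>0$ minimal with $(d,d)<0$, and a general $h$ with all $\alpha_i(h)>0$. The right side is positive for $z>0$, so $J_d$ has a pole at a positive $z$. But by localization its poles are at $z=0$ and at negative multiples of positive roots.
\end{rem}

\section{Complex quantum parameters in affine type}

\subsection{}
Let $\g$ be affine, twisted or not, and put $\ell=|I|-1$. We use the principal realization of $\g^\vee$ \cite[Chapters 8 and 14]{Kac}. There is a finite-dimensional simple Lie algebra $\mathfrak s$, with an automorphism $\theta$ of finite order $m$, such that $\g^\vee$ is spanned by its center, by $t\partial_t$, and by the polynomial loops $a:\C^*\to\mathfrak s$ with $a(e^{2\pi i/m}t)=\theta a(t)$. The degree in $t$ is the height. The subalgebra $\mathfrak s^\theta$ is toral of dimension $\ell$. We have $F=t\inv\Lambda$ with $\Lambda$ regular semisimple. The centralizer $\mathfrak a$ of $\Lambda$ satisfies $\mathfrak a^\theta=0$, and $\mathfrak s$ has $m\ell$ roots.

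Let $\mathsf S$ be the simply connected group of $\mathfrak s$, and let $\mathcal L$ be the group of equivariant holomorphic maps $\C^*\to\mathsf S$. Let $\mathcal U_+$ and $\mathcal U_-$ consist of the maps which extend with value $1$ to $0$ and to $\infty$, respectively. Put $\mathcal B_+=\mathsf S^\theta\mathcal U_+$. There is a Birkhoff decomposition $\mathcal L=\bigsqcup_w\mathcal U_-\dot w\mathcal B_+$; compare \cite[Chapter 8]{PS}.

Now fix complex numbers $q_j\neq0$, and $h\in\h$ with $\delta(h)\ne0$. The element $v$ in the proof of Lemma~\ref{l:flag} is a formal gauge transformation between connections with simple poles at $\infty$. It therefore converges and lies in $\mathcal U_-$. So $x_h$ is a point of $\mathcal L/\mathcal B_+$. We define
\[
Z_P^{q,h}=U_L\backslash\big(\mathcal U_+x_h\cap\dot w_P\,\mathcal U_-\mathcal B_+/\mathcal B_+\big).
\]
The $\tau_i$ become tau functions in the sense of Segal and Wilson \cite{SW}. We need only the differential of $\F_P$, and we take \eqref{e:dF} as its definition here.

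\subsection{}
Suppose that $\xi$ equals $-\epsilon t\partial_t+a(t)$ modulo the center, with $\epsilon\ne0$. It defines the equation $\epsilon t\partial_t\Psi=a\Psi$ with values in $\mathsf S$, on which $\mathcal L$ acts by gauge transformations. Define the monodromy $M$ by $\Psi(e^{2\pi i/m}t)=\theta(\Psi(t))M$. Then
\[
\mu(\xi)=\big(\epsilon,\ (\xi,\xi),\ [\theta\inv M]\big)\in\C^*\times\C\times(\theta\inv\mathsf S/\!\!/\mathsf S)
\]
is holomorphic in $\xi$ and invariant under $\mathcal L$. Rescaling $t$ shows that $\mu$ is constant on $-h+\n_+$ and on $-h+\n_-$.

We use two results, due to Steinberg \cite{St} and, for outer $\theta$, to Mohrdieck \cite{Mo}. First, $\theta\inv\mathsf S/\!\!/\mathsf S\cong\C^\ell$ is the quotient of $\mathfrak s^\theta$ by the affine Weyl group. Thus $h\mapsto\mu(-h)$ is the quotient map of $\{\delta\ne0\}$ by $W$. Second, let $c\in\theta\inv\mathsf S$ represent a (twisted) Coxeter element, and let $N_c$ be the product of the positive root subgroups which $c$ makes negative. Then $cN_c$ maps bijectively onto $\theta\inv\mathsf S/\!\!/\mathsf S$.

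Define the analytic space
\[
\mathcal H_P=\{(\pi(\xi),q,h)\mid q\in\C^{I^P},\ \xi\in\J,\ \delta(h)\neq0,\ \mu(\xi)=\mu(-h)\}.
\]

\begin{thm}\label{t:affine}
Let $\g$ be affine.
\begin{enumerate}
\item The completion of $\mathcal H_P$ along $q=0$ is $\Spf qH_T^*(G/P)$, and every irreducible component of $\mathcal H_P$ meets $q=0$.
\item Let $q\in(\C^*)^{I^P}$ and $\delta(h)\ne0$. The maps $u\mapsto u\inv x_h$ and $u\mapsto\pi(u)$ are bijections from
\[
\{u\in\mathcal U_+\mid u\inv\cdot(F-h)\in\J\}/U_L
\]
onto the critical points of $\F_P$ in $Z_P^{q,h}$, and onto the fiber of $\mathcal H_P$ over $(q,h)$, respectively.
\end{enumerate}
\end{thm}

The proof rests on an analytic form of Lemma~\ref{l:Kostant}. The appearance of Steinberg's section in Stokes data of this kind was observed by Guest and Ho \cite{GH}.

\begin{lem}\label{l:Stokes}
Let $\xi,\xi'\in F+\bb_+$ have $\epsilon\ne0$ and $\mu(\xi)=\mu(\xi')$. Then $\xi'=u\cdot\xi$ for a unique $u\in\mathcal U_+$.
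\end{lem}
\begin{proof}
The equation of $\xi$ has a pole of order two at $0$, with regular semisimple leading term. We recall three facts from \cite[Section 2]{Bo}.
\begin{itemize}
\item There is a unique formal solution $\hat u(t)\,t^{\Lambda_0}e^{-\Lambda/\epsilon t}$ with $\hat u(0)=1$ and $\Lambda_0\in\mathfrak a$.
\item Call $\arg(\alpha(\Lambda)/\epsilon)$ the direction of a root $\alpha$ of $\mathfrak a$. For any other direction $\omega$, there is a unique solution $\Psi_\omega$ with this expansion on a sector of opening greater than $\pi$ centered at $\omega$.
\item When $\omega$ crosses the direction of some roots, $\Psi_\omega$ is multiplied on the right by an element of the product of their root subgroups.
\end{itemize}
By uniqueness, $\Lambda_0\in\mathfrak a^\theta=0$ and $\Psi_{\omega+2\pi/m}(e^{2\pi i/m}t)=\theta(\Psi_\omega(t))$. So the monodromy $M$ of $\Psi_\omega$ lies in the product of the root subgroups with directions in $(\omega,\omega+2\pi/m)$.

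Declare the roots with directions in $(\omega,\omega+\pi)$ to be positive. The element $c=\theta\inv$ normalizes $\mathfrak a$ and rotates directions by $-2\pi/m$. Hence $M\in N_c$, and $c$ has length $\ell$. This is the number of orbits of its diagram automorphism on the simple roots. Each orbit occurs in a reduced word for $c$, because $\mathfrak a^\theta=0$. So $c$ is a twisted Coxeter element, and $M$ is determined by $\mu(\xi)$.

It follows that $u=\Psi'_\omega\Psi_\omega\inv$ is equivariant and single-valued on $\C^*$. It tends to $1$ on a sector of opening greater than $\pi$, and by equivariance in all directions. So $u\in\mathcal U_+$. It carries $\xi$ to $\xi'$ modulo the center, and the central terms agree because $(\xi,\xi)=(\xi',\xi')$ and $\epsilon\neq0$. Any such $u$ has Taylor series $\hat u'\hat u\inv$, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:affine}]
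(1) At $q=0$ the closed points of $\mathcal H_P$ over $h_0$ are the classes $[w\inv h_0]$, as for $\Y_P$. By \eqref{e:si} it is enough to compare the two near $[h_0]$. Let $A$ be an Artinian test ring, and let $\xi\in\J(A)$ reduce to $F-h_0$. After a finite flat extension, $c(\xi)=[h']$ for some $h'\equiv h_0$. By Lemmas~\ref{l:flag} and~\ref{l:Kostant}, $\xi$ is then conjugate under $U_+$ to $F-h'$, so $\mu(\xi)=\mu(-h')$. Near $h_0$, the quotient by $W$ is the quotient by $W_0$. Hence $\mu(\xi)=\mu(-h)$ is equivalent to $c(\xi)=[h]$, which is the equation of $\Y_P$. Now apply Theorem~\ref{t:main}.

The projection of $\mathcal H_P$ to the connected manifold of pairs $(\pi(\xi),q)$ with $\epsilon\ne0$ is a pullback of the quotient map by $W$. Locally on the base it is a disjoint union of finite flat maps. So every irreducible component maps onto the base.

(2) The map $u\mapsto\pi(u)$ is a bijection by Lemma~\ref{l:Stokes}. The Birkhoff decomposition shows, exactly as in the proof of Theorem~\ref{t:main}(1), that $x=u\inv x_h$ lies in $Z_P^{q,h}$ and that $\xi(x)=u\inv\cdot(F-h)$. So $x$ is critical and determines $u$.

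Conversely, let $x$ be critical. Then $\xi(x)\in\J$ is conjugate under $\mathcal L$ to $-h-E$, so $\mu(\xi(x))=\mu(F-h)$. By Lemma~\ref{l:Stokes}, $\xi(x)=u\inv\cdot(F-h)$ for some $u\in\mathcal U_+$. Then $ux$ is an $h$-flag of $F-h$. It has a representative in some $\mathcal U_-\dot w\subset\hat U_-\dot w$, so it equals $x_h$ by Lemma~\ref{l:flag}.
\end{proof}

\subsection{}\label{s:example}
Let $X$ be the affine Grassmannian of $SL_2$. Thus $I=\{0,1\}$, $I_P=\{1\}$ and $\kappa_i=1$. In the usual loop coordinate $s$, the classes in $\J/U_L$ give the Mathieu equations
\[
\delta^2(s\partial_s)^2\Psi=(s\inv+p+qs)\Psi .
\]
The relation $(\xi,\xi)=(h,h)$ reads $p=\alpha_1^2/4-\delta D_0$. By Theorem~\ref{t:affine}, the quantum spectrum of the Schubert divisor $D_0$ is defined by one equation: the monodromy around $s=0$ has trace $2\cos(\pi\alpha_1/\delta)$. For $q\neq0$ its solutions are the critical points of $\F_P$.

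Perturbing the Floquet solution gives
\[
\lambda_1(D_0)=\frac{2q}{\delta(\delta^2-\alpha_1^2)}+O(q^2).
\]
This agrees with localization on the lines through the base point, whose two fixed points contribute
\[
\frac1{\delta\,(\delta-\alpha_1)\,\alpha_1}-\frac1{\delta\,(\delta+\alpha_1)\,\alpha_1}.
\]
The pole at $\delta=0$ shows that $\delta$ has to be inverted. The same equation governs the Nekrasov--Shatashvili limit of pure gauge theory \cite{NS}. For its higher rank versions in type $A$ and their relation to the quantum Toda chain, see \cite{BRT}.

\end{document}
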